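\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\dotprod}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Walks among Jacobians]{Walks on superspecial isogeny graphs -- avoiding products, and applications}
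\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study walks on the graph of superspecial principally polarized abelian varieties of dimension $g$ in characteristic $p$, in which each $(\ell,\dots,\ell)$-isogeny is a good extension of the previous one and no product is ever visited. Castryck, Decru and Smith conjectured that for $g=\ell=2$ any two Jacobians are joined by such a walk.

We prove this conjecture for every $p$. The first and last isogeny may be prescribed, and so may the length, provided it is at least $C\log p$. The same holds in genus $3$ for $\ell=2$ and $p\ge5$, and in genus $2$ for odd $\ell$ and $p>16\ell^8$. We also show, unconditionally and for all $g\ge2$ and $\ell\neq p$, that the nontrivial normalized eigenvalues of the full isogeny graph have modulus at most $2\ell^{g/2}/(\ell^g+1)$.

As an application, the walk of the genus two hash function, conditioned on not meeting a product, is nearly uniformly distributed after $O(\log p)$ steps from any starting point.
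\end{abstract}
\maketitle

\section*{Introduction}

The walks considered here were proposed by Castryck, Decru and Smith \cite{CDS} for a genus two version of the hash function of \cite{CGL}. They are defined as follows.

Fix distinct primes $p,\ell$ and an integer $g\ge2$. A \emph{variety} will be a principally polarized superspecial abelian variety of dimension $g$ over $\overline{\F}_p$, and isomorphisms will respect polarizations. Let $V$ be the finite set of isomorphism classes of varieties. If $K\subset A[\ell]$ is Lagrangian for the Weil pairing, then $A/K$ is again a variety, and $K^*=A[\ell]/K$ is the kernel of the dual isogeny. These isogenies make $V$ into the \emph{isogeny graph}.

Next, let $X$ be the set of isomorphism classes of pairs $(A,K)$. We call $(A/K,L)$ a \emph{good extension} of $(A,K)$ if $L\cap K^*=0$, that is, if the composite isogeny has kernel $(\Z/\ell^2)^g$. A \emph{good chain} of length $n$ is a sequence $x_0,\dots,x_n$ in $X$ in which each term is a good extension of the one before.

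Lastly, if $g\le3$, a variety is either a polarized product or the Jacobian of a smooth curve \cite{OU}. Let $\Jac\subset V$ be the set of Jacobians, and put
\[
\Omega=\{(A,K)\in X : A\in\Jac,\ A/K\in\Jac\}.
\]

Three conjectures are made in \cite{CDS} for $g=\ell=2$. The first, that the isogeny graph is connected, was proved by Jordan and Zaytman \cite{JZ}. The second, that its subgraph on $\Jac$ is connected, was proved by Florit and Smith \cite{FS}. The third and strongest says that any two Jacobians are joined by a good chain in $\Omega$. It is the one which concerns the walks made by the hash function, and to our knowledge it has remained open. The digraph of good extensions on all of $X$ was studied by Decru and Reijnders \cite{DR}. Pham \cite{Pham} has recently proved that it is strongly connected and aperiodic, with nontrivial normalized eigenvalues of modulus at most $\ell^{-g/2}$. Those walks, however, may pass through products, and deleting a few vertices from an expander can disconnect it.

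We treat the following three cases:
\begin{itemize}
\item[(a)] $g=2$, $\ell=2$ and $p\ge7$;
\item[(b)] $g=3$, $\ell=2$ and $p\ge5$;
\item[(c)] $g=2$, $\ell$ odd and $p>16\ell^8$.
\end{itemize}

\begin{thma}
In cases \textup{(a), (b)} and \textup{(c)} there is a constant $C$, depending only on $\ell$, such that for all $x,y\in\Omega$ and all $n\ge C\log p$ there is a good chain of length $n$ from $x$ to $y$ which lies in $\Omega$.
\end{thma}

For $p\le5$ there is at most one superspecial curve of genus two, so case (a) settles Conjecture 3 of \cite{CDS} for every $p$. The order $\log p$ cannot be improved, since $\abs{\Omega}$ grows like a power of $p$.

Let $\mu$ be the probability measure on $V$ proportional to $1/\abs{\Aut A}$, and extend it to $X$ by choosing $K$ uniformly. The \emph{good walk} on $X$ chooses at each step a uniformly random kernel $L$ with $L\cap K^*=0$.

\begin{thmb}
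In cases \textup{(a), (b)} and \textup{(c)} there is a constant $C$, depending only on $\ell$, with the following property. Start the good walk at any $x_0\in\Omega$, and let $n\ge C\log p$. Conditionally on $x_1,\dots,x_n\in\Omega$, the law of $x_n$ is within $Cp^{1-g}\log p$ of $\mu$ in total variation.
\end{thmb}

The proofs need a sharp enough spectral gap for the averaging operator $Tf(A)=\E_K f(A/K)$ of the isogeny graph. This we obtain in all dimensions.

\begin{thmc}
For all $g\ge2$ and all primes $\ell\ne p$, every eigenvalue of $T$ on the orthogonal complement of the constants in $L^2(V,\mu)$ has modulus at most
\[
\lambda=\frac{2\ell^{g/2}}{\ell^g+1}.
\]
\end{thmc}

A gap independent of $p$ was first deduced from property $T$ by Aikawa, Tanaka and Yamauchi \cite{ATY}. Corte-Real Santos, Kir, Ta\"ibi and Wesolowski \cite{CKTW} proved the bound $(2\sqrt\ell/(\ell+1))^g$. They obtained the bound $\lambda$, and for $g=\ell=2$ a slightly smaller one, conditionally on results connected with Arthur's conjectures (see the introductions of \cite{Pham,Dang}). For $g=\ell=2$, Theorem C gives the upper bound $12/15$ conjectured in \cite[Conjecture 4.10]{FS}.

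The paper is arranged as follows. Sections \ref{lattices} and \ref{lagr} collect what we need about isogenies and about finite symplectic spaces. Theorem C is proved in Section \ref{spectral}. In Section \ref{split} we count the isogenies from a Jacobian to a product, and in Section \ref{jacexp} we deduce that the graph on $\Jac$ is an expander. Section \ref{chains} passes from this graph to good chains and proves Theorem A. The point there is that taking good extensions inside $\Omega$ never decreases the measure of a set, and increases it at every Jacobian where some, but not all, of the incoming isogenies belong to the set. Section \ref{linalg} contains an operator estimate, which is used in Section \ref{hash} to prove Theorem B.

\section{Isogenies and lattices}
\label{lattices}
Throughout, $c$ and $C$ are positive constants which depend only on $g$ and $\ell$ and may change from line to line. Functions are real valued. The space $A[\ell]$ has $N=\prod_{i=1}^g(\ell^i+1)$ Lagrangians. Two of them are \emph{opposite} if they meet trivially, and each is opposite to $d=\ell^{g(g+1)/2}$ others. We call $A$ and $A/K$ \emph{neighbours}. A good chain of isomorphism classes can always be realized by actual isogenies, by transporting each kernel along an isomorphism.

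We shall also use triples $(A,K,W)$, where $W\subset K$ is a subspace of a fixed dimension $i$. We extend $\mu$ to their isomorphism classes by choosing $W$ uniformly. By the orbit--stabilizer theorem, the weight of a pair or of a triple is inversely proportional to the order of its automorphism group. Put
\[
D(A,K)=(A/K,K^*),\qquad D(A,K,W)=(A/K,K^*,W^*),
\]
where $W^*=W^\perp/K$ has dimension $g-i$. Under the identification of $A/A[\ell]$ with $A$, the map $D$ is an involution. It identifies automorphism groups, and therefore \emph{$D$ preserves $\mu$}. In particular $T$ is self-adjoint. The isogeny graph is connected and not bipartite \cite{JZ}, so neither $1$ nor $-1$ is an eigenvalue of $T$ on the complement of the constants.

The mass formula \cite{Ek} states that
\[
\sum_{A\in V}\frac1{\abs{\Aut A}}=c_g\prod_{i=1}^g\bigl(p^i+(-1)^i\bigr),
\]
where $c_g>0$ depends only on $g$, and $c_2=1/5760$. For $p\ge5$ the group $\Aut A$ acts faithfully on $A[3]$, so its order is at most $C$. Hence
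\begin{equation}
\label{weights}
\mu(A)\le C\mu(A')\quad(A,A'\in V),\qquad \mu(x)\ge p^{-C}\quad(x\in X).
\end{equation}
Applying the mass formula to the two factors of a product, we find for $g\le3$ that
\begin{equation}
\label{fewproducts}
\mu(X\setminus\Omega)\le2\mu(V\setminus\Jac)\le Cp^{1-g}.
\end{equation}

\begin{lemma}
\label{square}
Let $D(A,K,W)=(B,K^*,W^*)$. Let $L$ be any Lagrangian of $B[\ell]$ containing $W^*$, and write $D(B,L,W^*)=(A',K',W')$. Then there is a bijection between the Lagrangians of $A[\ell]$ containing $W$ and those of $A'[\ell]$ containing $W'$, under which corresponding quotients are isomorphic.
\end{lemma}
\begin{proof}
We describe quotients of $A$ by lattices containing the $\ell$-adic Tate module $\Lambda$ of $A$. Lattices which differ by a power of $\ell$ give the same variety. Write $Y\prec Y'$ if $Y\subset Y'\subset\ell^{-1}Y$ and $Y'/Y$ is Lagrangian.

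Choose a symplectic basis $e_j,f_j$ of $\Lambda$ such that the $e_j/\ell$ span $K$ and those with $j\le i$ span $W$. Separating the indices $j\le i$ from the others gives $\Lambda=\Lambda_1\oplus\Lambda_2$. The lattice of $B$ is $\Lambda_1'\oplus\Lambda_2'$, where $\Lambda_k\prec\Lambda_k'$. The subgroups $W$ and $W^*$ correspond to $\Lambda_1'\oplus\Lambda_2$ and $\Lambda_1'\oplus\ell^{-1}\Lambda_2$. So the Lagrangians containing $W$ correspond to the lattices $\Lambda_1'\oplus Y$ with $\Lambda_2\prec Y$, while $L$ corresponds to $\ell^{-1}(Z\oplus\Lambda_2)$ for some $Z\prec\Lambda_1'$. After rescaling, $A'$ is given by $Z\oplus\Lambda_2$ and $W'$ by $\Lambda_1'\oplus\Lambda_2$. The Lagrangians containing $W'$ therefore correspond to the same lattices $\Lambda_1'\oplus Y$.
\end{proof}

\section{Some remarks on Lagrangian subspaces}
\label{lagr}
In this section we work in a symplectic space of dimension $2g$ over $\F_\ell$, and we write $[k]=(\ell^k-1)/(\ell-1)$. The \emph{dual polar graph} joins two Lagrangians if their intersection has dimension $g-1$. By \cite[Theorem 9.4.3]{BCN} it is distance-regular with eigenvalues
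\begin{equation}
\label{dualpolar}
\ell[g-j]-[j],\qquad 0\le j\le g.
\end{equation}

\begin{lemma}
\label{gammas}
Let $\varphi$ be a function on the Lagrangians, with mean $m$. For an isotropic subspace $W$ of dimension $i$, let $\varphi_i(W)$ be the mean of $\varphi(K)$ over $K\supset W$. Then for $i=1$ and $i=g-1$,
\[
\E_W\,\varphi_i(W)^2\le m^2+\gamma_i\bigl(\E_K\,\varphi(K)^2-m^2\bigr),
\]
where
\[
\gamma_1=\frac{2\ell^{g-1}}{[g](\ell^{g-1}+1)},\qquad
\gamma_{g-1}=\frac{2\ell[g-1]}{(\ell+1)[g]}.
\]
Moreover $\gamma_1,\gamma_{g-1}<1$, and
\begin{equation}
\label{gammaprod}
\frac{\gamma_1}{1-\gamma_1}\cdot\frac{\gamma_{g-1}}{1-\gamma_{g-1}}=\lambda^2.
\end{equation}
\end{lemma}
\begin{proof}
We must bound the second eigenvalue of the walk $K\to W\to K'$. For $i=g-1$ its matrix is $([g]I+\mathsf A)/((\ell+1)[g])$, where $\mathsf A$ is the adjacency matrix of the dual polar graph. The second eigenvalue of $\mathsf A$ is $[g]-2$, and this gives $\gamma_{g-1}$.

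For $i=1$ the nonzero eigenvalues are those of the walk $W\to K\to W'$ on lines. This walk stays at $W$ with probability $1/[g]$, and otherwise moves to a uniformly chosen one of the $\ell[2g-2]$ other lines in $W^\perp$. The matrix of the relation $W\perp W'$ is a point--hyperplane incidence matrix, and its square acts as $\ell^{2g-2}$ on functions of mean zero. So the eigenvalues on such functions are at most
\[
\frac1{[g]}+\frac{[g]-1}{[g]}\cdot\frac{\ell^{g-1}-1}{\ell[2g-2]}=\gamma_1.
\]
With $u=\ell^{g-1}$, the two factors in \eqref{gammaprod} are
\[
\frac{2u(\ell-1)}{(u-1)(\ell u+1)}\quad\text{and}\quad\frac{2\ell(u-1)}{(\ell-1)(\ell u+1)}.
\]
Both are positive, and their product is $\lambda^2$.
\end{proof}

\begin{lemma}
\label{opposition}
Suppose that $g=2$, or that $g=3$ and $\ell=2$.
\begin{enumerate}
\item The operator which averages over opposite Lagrangians has norm $\ell^{-g}\le1/4$ on functions of mean zero.
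\item If $I$ and $F$ are nonempty sets of Lagrangians, and no member of $I$ is opposite to a member of $F$, then $\abs I+\abs F\le N-d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $g=2$ the opposition matrix acts on functions of mean zero as $-1-\mathsf A$, and by \eqref{dualpolar} has eigenvalues $\pm\ell$ there. For $g=3$ and $\ell=2$ the intersection array is $\{14,12,8;1,3,7\}$, so the distance two matrix is $(\mathsf A^2-\mathsf A-14)/3$. The eigenvalues $5,-1,-7$ of $\mathsf A$ give the eigenvalues $-8,4,-8$ of the opposition matrix, and $d=64$.

(2) Put $a=\abs I$ and $b=\abs F$. By symmetry we may assume $a\le b$. If $a=1$ then $b\le N-d$. Suppose $a\ge2$. For $g=2$, exactly $\ell+1$ Lagrangians meet each of two distinct Lagrangians nontrivially, so $a+b\le2\ell+2\le N-d+1$. For $g=3$ and $\ell=2$ we have $N-d+1=72$. Part (1), applied to the indicator functions of $I$ and $F$, gives
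\[
64ab\le(135-a)(135-b).
\]
Hence $a\le15$. Also $b\le68$ if $a=2$, and $b\le55$ if $a\ge3$. Thus $a+b\le70$.
\end{proof}

\section{Spectral estimates via local geometry}
\label{spectral}
We now prove Theorem C. The argument is an instance of Garland's local-to-global method \cite{Gar}, and is close to its formulation by angles between subspaces in Kassabov's paper \cite{Kas}.

Let $Tf=\theta f$, where $f$ is orthogonal to the constants and $\norm f=1$. For $W\subset A[\ell]$ isotropic of dimension $i$, let $F_i(A,W)$ be the mean of $f(A/K)$ over $K\supset W$. Take $(A,K,W)$ at random according to $\mu$, with $\dim W=1$, and let $(B,K^*,W^*)$ be its image under $D$. Averaging over $K$ with $(A,W)$ fixed gives
\[
\theta=\E\,f(A)f(A/K)=\E\,f(A)F_1(A,W).
\]
Now keep $(B,W^*)$ fixed and average over $K^*$. By Lemma \ref{square}, the factor $F_1(A,W)$ does not change, while $f(A)=f(B/K^*)$ averages to $F_{g-1}(B,W^*)$. Therefore
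\[
\theta=\E\,F_1(A,W)F_{g-1}(B,W^*).
\]
Apply Lemma \ref{gammas} at each $A$ to $\varphi(K)=f(A/K)$, which has mean $\theta f(A)$, and average over $A$. We obtain $\E F_i^2\le\theta^2+\gamma_i(1-\theta^2)$ for $i=1,g-1$. By the Cauchy--Schwarz inequality,
\[
\theta^2\le\bigl(\gamma_1+(1-\gamma_1)\theta^2\bigr)\bigl(\gamma_{g-1}+(1-\gamma_{g-1})\theta^2\bigr).
\]
This can be rewritten as
\[
(1-\theta^2)\bigl(\gamma_1\gamma_{g-1}-(1-\gamma_1)(1-\gamma_{g-1})\theta^2\bigr)\ge0.
\]
Since $\theta^2<1$, Eq.~\eqref{gammaprod} gives $\abs\theta\le\lambda$. Theorem C is proved.

\section{Counting split kernels}
\label{split}
From now on we are in one of the cases (a), (b), (c). For a Jacobian $A$, call a Lagrangian $K$ \emph{split} if $A/K$ is a product. Let $s(A)$ be the number of split Lagrangians, and let $\Omega_A$ be the set of the remaining ones.

\begin{proposition}
\label{splitcount}
For every Jacobian $A$ we have $s(A)\le6$ in case \textup{(a)}, $s(A)\le49$ in case \textup{(b)}, and $s(A)\le2\ell+1$ in case \textup{(c)}. In particular, $s(A)<d-1$.
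\end{proposition}

Case (a) is \cite[Theorem 2]{CDS}. For the other two we start from a common observation. Let $\phi:A\to A/K$ be an isogeny onto a product. Since $g\le3$, the product has an elliptic factor. Let $\varepsilon$ be the projector on that factor, and put
\[
\alpha=\phi^\dagger\varepsilon\phi\in\End(A),
\]
where $\dagger$ is the adjoint with respect to the polarizations. Then $\alpha$ is symmetric, and $\alpha/\ell$ is an idempotent with one-dimensional image. We claim that
\begin{equation}
\label{plane}
\alpha(A[\ell])\text{ is a two-dimensional subspace of }K.
\end{equation}
It lies in $\phi^\dagger((A/K)[\ell])=K$. It is nonzero, for otherwise $\alpha/\ell$ would be an endomorphism, and would decompose $A$ as a polarized product. The form $\dotprod{\alpha x}{y}$ on the Tate module is alternating of rank two, so its nonzero reduction modulo $\ell$ also has rank two. This proves \eqref{plane}.

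\subsection{Genus three}
The relation between split kernels and involutions in genus three is due to Katsura \cite{Kat}; we need only an upper bound. Call $\sigma\in\Aut A$ a \emph{reflection} if $\sigma^2=1$ and $1+\sigma$ has one-dimensional image. As above, $W_\sigma=(1+\sigma)A[2]$ is then two-dimensional. It is isotropic, because $(1+\sigma)^2=2(1+\sigma)$, and so it lies in exactly three Lagrangians. If $K$ is split, then $\alpha-1$ is a reflection. Hence by \eqref{plane} every split $K$ contains some $W_\sigma$.

If $\sigma\ne\pm1$ is an involution, exactly one of $\pm\sigma$ is a reflection. So the reflections correspond bijectively to those involutions of $G=\Aut(A)/\{\pm1\}$ which lift to involutions. Let $A$ be the Jacobian of the curve $\mathcal C$. By Torelli's theorem, $G$ is $\Aut\mathcal C$ if $\mathcal C$ is a plane quartic, and is the reduced automorphism group if $\mathcal C$ is hyperelliptic. By \cite{Roq}, $\Aut\mathcal C$ has order prime to $p$, unless $p=7$ and $\mathcal C$ is the curve $y^2=x^7-x$. There are thus three possibilities.

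If $\mathcal C$ is a plane quartic, it lifts to characteristic zero together with its automorphisms. By the classification in \cite[\S6.5]{Dol}, either $G=\PSL_2(\F_7)$ or $G$ has at most $15$ involutions. (The other groups of order greater than $16$ have orders $24$, $48$ and $96$, and contain at most $9$, $7$ and $15$ involutions respectively.)

If $\mathcal C$ is hyperelliptic and $p\nmid\abs G$, then $G$ is a subgroup of $\PGL_2$ preserving a set of eight points. It is cyclic, dihedral of order at most $16$, $A_4$ or $S_4$, and has at most $9$ involutions.

If $\mathcal C$ is $y^2=x^7-x$ and $p=7$, then $G=\PGL_2(\F_7)$. An involution of $G$ lifts to an involution precisely when it fixes no branch point, that is, when it lies in $\PSL_2(\F_7)$.

So either $s(A)\le45$, or the reflections correspond to the $21$ involutions of $\PSL_2(\F_7)\cong\GL_3(\F_2)$. These involutions are the transvections. Grouping them by their centres divides them into seven triples, each of which forms a four-group with the identity. Let $\sigma_1,\sigma_2,\sigma_3$ be the reflections of one triple. The product of any two is the third up to sign, hence is an involution, so they commute. Distinct commuting idempotents with one-dimensional images have product zero. Thus $(1+\sigma_i)(1+\sigma_j)=0$ for $i\ne j$, and the three spaces $W_{\sigma_i}$ are mutually orthogonal. They therefore lie in a common Lagrangian, and the triple accounts for at most $9-2=7$ Lagrangians. Hence $s(A)\le49$.

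\subsection{Odd $\ell$}
Here $g=2$. A symmetric endomorphism $v$ of trace zero on the Tate module satisfies its Pfaffian characteristic equation, which reads $v^2=q(v)$ with $q(v)\in\Z$. The quadratic form $q$ is positive definite, by positivity of the Rosati involution. For each split $K$ the element $v_K=2\alpha-\ell$ is symmetric of trace zero, and $q(v_K)=\ell^2$.

Suppose that four of the $v_K$ were linearly independent. Their Gram determinant for the integral bilinear form $vw+wv$ would be positive and at most $(2\ell^2)^4<p$. They would then span a unimodular quadratic space over $\Z_p$, whose Clifford algebra over $\Q_p$ is $M_4(\Q_p)$. This simple algebra would map to $\End(A)\otimes\Q_p$, and the map would be an isomorphism by dimension. That is impossible, since $\End(A)\otimes\Q_p$ is the algebra of $2\times2$ matrices over the quaternion division algebra.

Hence the operators induced by the $v_K$ on $A[\ell]$ span a space of dimension at most three. It lies in the five-dimensional space of symmetric operators of trace zero, on which $q$ is nondegenerate and so has no totally isotropic subspace of dimension three. Modulo $\ell$ we have $q(v_K)=0$, and $v_K$ has image $K$ by \eqref{plane}. Distinct split kernels thus give distinct points on a projective line, or on a possibly degenerate conic in a projective plane. So $s(A)\le2\ell+1$, and Proposition \ref{splitcount} is proved.

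\section{Expansion of the graph of Jacobians}
\label{jacexp}
For $U\subset\Jac$, let $\partial U$ be the set of Jacobians which have both a neighbour in $U$ and a neighbour in $\Jac\setminus U$.

\begin{proposition}
\label{expansion}
For every $U\subset\Jac$,
\[
\mu(\partial U)\ge c\min\bigl(\mu(U),\mu(\Jac\setminus U)\bigr).
\]
\end{proposition}

\subsection{Cases (b) and (c)}
Put $\beta=49/135$ in case (b) and $\beta=(2\ell+1)/N$ in case (c), so that $s(A)\le\beta N$. In both cases $\lambda<1-\beta$. Indeed, in case (b) we have $\lambda^2=7200/135^2$ and $(1-\beta)^2=7396/135^2$, while in case (c) we have $\lambda+\beta<(2\ell+2)/(\ell^2+1)<1$.

We may assume that $U$ is nonempty. Let $f=\one_U-(\mu(U)/\mu(\Jac))\one_\Jac$. This function has mean zero and vanishes on products, and $\norm f^2\ge\frac12\min(\mu(U),\mu(\Jac\setminus U))$. For $B\in\Jac$ put
\[
\omega(B)=\frac1N\sum_{K\in\Omega_B}f(B/K)^2\le1.
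\]
Since $D$ preserves $\mu$ and $\Omega$, we have $\sum_{B\in\Jac}\mu(B)\omega(B)\ge(1-\beta)\norm f^2$. If $B\in\Jac\setminus\partial U$, then $f$ is constant on the Jacobian neighbours of $B$, and so $(Tf(B))^2\ge(1-\beta)\omega(B)$. By Theorem C,
\[
\lambda^2\norm f^2\ge\norm{Tf}^2\ge(1-\beta)\bigl((1-\beta)\norm f^2-\mu(\partial U)\bigr).
\]
Thus $\mu(\partial U)\ge((1-\beta)^2-\lambda^2)\norm f^2$, as required.

\subsection{Case (a)}
Now $6/15$ exceeds the gap $1-\lambda=1/5$, and the preceding argument fails. Instead we reroute walks around products, as Florit and Smith \cite{FS} do to prove connectivity. We have to keep track of the parity of lengths.

\begin{lemma}
\label{detour}
Let $K,K'\subset Y[2]$ be distinct Lagrangians with $K\cap K'\ne0$, and suppose that $Y/K$ is a Jacobian. Then some Jacobian is a neighbour of both $Y/K$ and $Y/K'$.
\end{lemma}
\begin{proof}
Put $W=K\cap K'$ and $B=Y/K$. By Lemma \ref{square}, each of the three varieties $B/L$ with $L\supset W^*$ is a neighbour of both $B$ and $Y/K'$. So it suffices to show that these three Lagrangians $L$ are not all split.

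The Lagrangians of $B[2]$ correspond to the partitions of the six branch points into pairs, and our three partitions share a pair $\{a,b\}$. If a Lagrangian is split, then an involution of $\mathbb P^1$ interchanges the two points of each of its pairs \cite[Proposition 1]{CDS}. Three such involutions $\tau_1,\tau_2,\tau_3$ would act on the other four branch points as the three double transpositions. Then $\tau_1\tau_2$ and $\tau_3$ would agree at four points, and so be equal. But $\tau_1\tau_2$ fixes $a$ and $\tau_3$ does not.
\end{proof}

We recall the neighbours of a product $Y=E\times E'$; see \cite[\S3.3]{CDS}. Nine Lagrangians have the form $\langle P\rangle\times\langle P'\rangle$ and give products. The other six are the graphs $\Gamma_\psi$ of the isomorphisms $\psi:E[2]\to E'[2]$. The quotient $Y/\Gamma_\psi$ is a Jacobian unless $\psi$ is induced by an isomorphism $E\to E'$. In that case we call $\psi$ \emph{exceptional}, and $Y/\Gamma_\psi\cong Y$. The exceptional $\psi$, if there are any, form a coset of the image of $\Aut E$ in $S_3$. This image has order $3$ if $j(E)=0$, order $2$ if $j(E)=1728$, and is trivial otherwise. The six $\psi$ fall into two parity classes, and two distinct graphs meet nontrivially exactly when their parities differ.

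\begin{lemma}
\label{reroute}
\begin{enumerate}
\item Every product has a Jacobian neighbour, and any two of its Jacobian neighbours are joined by a walk in $\Jac$ of length $0$, $2$ or $4$.
\item If the products $Y$ and $Y'$ are neighbours (possibly equal), there is a walk $Y,A,A',Y'$ with $A,A'\in\Jac$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If at most two $\psi$ are exceptional, each parity class contains a non-exceptional $\psi$, and the claim follows by applying Lemma \ref{detour} once or twice. If three are exceptional, then $\Aut E$ permutes the other three transitively, and all the Jacobian neighbours are isomorphic.

(2) Write $Y'=Y/K'$. By Lemma \ref{detour} it is enough that $K'$ meet a non-exceptional graph nontrivially. This holds if $K'$ is an exceptional graph, since at most one $\psi$ of the other parity is exceptional. If $K'=\langle P\rangle\times\langle P'\rangle$, then $K'$ meets the two graphs with $\psi(P)=P'$. Should both be exceptional, we may assume that $E=E'$ has $j$-invariant $1728$ and that $P=P'$ generates the kernel of $1+\sqrt{-1}$. Then $Y'\cong Y\cong Y/\Gamma_{\mathrm{id}}$, and we may replace $K'$ by $\Gamma_{\mathrm{id}}$.
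\end{proof}

Define $\pi:V\to\Jac$ as follows. On $\Jac$ it is the identity. For a product $Y$, choose a Jacobian neighbour of $Y$, and let $\pi(Y)$ be a Jacobian neighbour of that one. By Lemma \ref{reroute}, if $A$ and $B$ are neighbours, then $\pi(A)$ and $\pi(B)$ are joined by a walk in $\Jac$ of \emph{odd} length at most $11$.

Let $\overline U=\pi^{-1}(U)$, and let $Z\subset V$ be the set of varieties with neighbours both inside and outside $\overline U$. Put $f=\one_{\overline U}-\mu(\overline U)$. The difference $\norm f^2-\norm{Tf}^2$ is the average over $B$ of the variance of $f(B/K)$. This variance is at most $1$ and vanishes for $B\notin Z$. By Theorem C,
\[
\mu(Z)\ge(1-\lambda^2)\mu(\overline U)\bigl(1-\mu(\overline U)\bigr)\ge c\min\bigl(\mu(U),\mu(\Jac\setminus U)\bigr).
\]
If $B\in Z$ has neighbours $A\in\overline U$ and $A'\notin\overline U$, then a walk in $\Jac$ of even length at most $22$ leads from $\pi(A)\in U$ to $\pi(A')\notin U$. One of its vertices lies in $\partial U$, and is within distance $25$ of $B$. Each variety has at most $15$ neighbours, so \eqref{weights} gives $\mu(Z)\le C\mu(\partial U)$. This finishes the proof of Proposition \ref{expansion}.

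\section{Applications of Proposition \ref{expansion} to good chains}
\label{chains}
For a Jacobian $A$ and $I\subset\Omega_A$, let $I^\circ$ be the set of members of $\Omega_A$ which are opposite to at least one member of $I$.

\begin{lemma}
\label{hall}
We have $\Omega_A^\circ=\Omega_A$. If $\emptyset\ne I\ne\Omega_A$, then $\abs{I^\circ}>\abs I$.
\end{lemma}
\begin{proof}
Let $I$ be nonempty, and put $F=\Omega_A\setminus I^\circ$. If $F$ is nonempty, then Lemma \ref{opposition} and Proposition \ref{splitcount} give
\[
\abs I+\abs F\le N-d+1<N-s(A)=\abs{\Omega_A}.
\]
So either $I^\circ=\Omega_A$ or $\abs{I^\circ}>\abs I$. Both claims follow.
\end{proof}

For $S\subset\Omega$ put $S_A=\{K:(A,K)\in S\}$, and define $S^\circ\subset\Omega$ by $(S^\circ)_A=(S_A)^\circ$. Let $m(S)$ be the set of Jacobians $A$ with $\emptyset\ne S_A\ne\Omega_A$. Summing Lemma \ref{hall} over $A$ gives
\begin{equation}
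\label{gain}
\mu(S^\circ)\ge\mu(S)+\mu(m(S))/N.
\end{equation}
The set of good extensions in $\Omega$ of the members of $S$ is $S^+=(DS)^\circ$. In particular $\mu(S^+)\ge\mu(S)$.

\begin{theorem}
\label{growth}
For every $S\subset\Omega$,
\[
\mu(S^{++})\ge\mu(S)+c\min\bigl(\mu(S),\mu(\Omega\setminus S)\bigr).
\]
\end{theorem}
\begin{proof}
Put $\delta=\mu(S^{++})-\mu(S)$, $m_1=m(DS)$ and $m_2=m(D(S^+))$. Two applications of \eqref{gain} give
\[
\mu(m_1)+\mu(m_2)\le N\delta.
\]
Let $U$ be the set of Jacobians $A$ with $(DS)_A=\Omega_A$. Then $(S^+)_A=\Omega_A$ for $A\in U$, and $(S^+)_A=\emptyset$ for $A\notin U\cup m_1$.

Let $B\in\partial U$, with neighbours $B/L\in U$ and $B/L'\in\Jac\setminus U$. If $B/L'\notin m_1$, then $D(B,L)\in S^+$ and $D(B,L')\notin S^+$, so that $B\in m_2$. Otherwise $B$ is a neighbour of a member of $m_1$. Since $D$ preserves $\mu$, the set of such neighbours has measure at most $N\mu(m_1)$. Hence $\mu(\partial U)\le N^2\delta$.

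On the other hand,
\[
\mu(S)=\mu(DS)\le\mu(U)+N\delta,\qquad
\mu(\Omega\setminus S)=\mu(\Omega\setminus DS)\le\mu(\Jac\setminus U).
\]
By Proposition \ref{expansion}, the smaller of these two measures is at most $C\mu(\partial U)+N\delta\le C\delta$.
\end{proof}

To prove Theorem A, let $S_0=\{x\}$ and $S_{n+1}=S_n^+$. The sequence $\mu(S_n)$ is nondecreasing. By Theorem \ref{growth}, it is multiplied by at least $1+c$ every two steps until it exceeds $\mu(\Omega)/2$. From then on, $\mu(\Omega\setminus S_n)$ is multiplied by at most $1-c$ every two steps. By \eqref{weights}, every point has measure at least $p^{-C}$. So $S_n=\Omega$ for all $n\ge C\log p$, which is Theorem A.

\section{Linear algebra estimates}
\label{linalg}
We work in $L^2(X,\mu)$, where $D$ acts as a self-adjoint unitary operator. Let $Pf(A,K)$ be the mean of $f(A,K')$ over all $K'$, and let $Mf(A,K)$ be its mean over the $K'$ opposite to $K$. Then $P$ is the orthogonal projection on $L^2(V)$, and $PDP$ acts there as $T$. The good walk has transition operator $DM$, and $\mu$ is stationary for it.

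The operator $DM$ is a unitary operator times a self-adjoint one. Rivin \cite[\S5]{Riv} bounds the powers of such a product in terms of two quantities: the second eigenvalue of the self-adjoint factor, and the extent to which the unitary factor moves its top eigenspace. Here these are controlled by Lemma \ref{opposition} and Theorem C. We need a version which allows a projection to be inserted at each step.

Put $R=P+\frac12(1-P)$. By Lemma \ref{opposition}, $M=RM_0R$, where $M_0$ is a self-adjoint contraction with $M_0\one=\one$. Let $\Pi$ be either multiplication by $\one_\Omega$ or the identity; in both cases it commutes with $D$. Put
\[
H=R\Pi DR,\qquad \eta=\norm{\one-\Pi\one}^2,\qquad\kappa=37/40.
\]

\begin{lemma}
\label{twist}
The operator $H$ is self-adjoint, $\dotprod{H\one}{\one}=1-\eta$, and $\norm{H\one-\one}\le\sqrt\eta$. If $f\perp\one$, then $\abs{\dotprod{Hf}{f}}\le\kappa\norm f^2$.
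\end{lemma}
\begin{proof}
The first three claims follow from $H\one=R\Pi\one$. Let $D_\pm=(1\pm D)/2$. Then
\[
\dotprod{Hf}{f}=\norm{\Pi D_+Rf}^2-\norm{\Pi D_-Rf}^2,
\]
so it suffices to bound $\norm{D_\pm R}^2$ on $\one^\perp$. This space is invariant under $D$ and $P$, and $R^2=\frac14+\frac34P$. With operator norms taken on $\one^\perp$,
\[
\norm{D_\pm R}^2=\norm{D_\pm R^2D_\pm}\le\tfrac14+\tfrac34\norm{PD_\pm P}\le\tfrac14+\tfrac34\cdot\frac{1+\lambda}2.
\]
In our three cases $\lambda\le4/5$, so the right side is at most $\kappa$.
\end{proof}

\begin{corollary}
\label{recursion}
Suppose that $u_{n+1}=\Pi MDu_n$ and $a_n=\dotprod{u_n}{\one}\ge0$. Put $w_n=RDu_n-a_n\one$. Then $\norm{u_n-a_n\one}\le2\norm{w_n}$, and
\[
a_{n+1}\ge(1-\eta)a_n-\sqrt\eta\norm{w_n},\qquad
\norm{w_{n+1}}\le\sqrt\eta\,a_n+\kappa\norm{w_n}.
\]
\end{corollary}
\begin{proof}
The first claim holds because $\norm{R^{-1}}\le2$. We have $w_n\perp\one$, $M_0w_n\perp\one$, and
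\[
a_{n+1}\one+w_{n+1}=HM_0RDu_n=a_nH\one+HM_0w_n.
\]
Project this identity on $\one$ and on $\one^\perp$, and use Lemma \ref{twist}.
\end{proof}

\section{Applications to hashing}
\label{hash}

\subsection{Proof of Theorem B}
By Theorem A the conditioning event has positive probability. The statement is trivial for bounded $p$, so we assume that $p$ is large. Take $\Pi$ to be multiplication by $\one_\Omega$; then $\eta\le Cp^{1-g}$ by \eqref{fewproducts}. Say that the walk \emph{survives} to time $n$ if $x_0,\dots,x_n\in\Omega$. Let $u_n$ be the density, with respect to $\mu$, of the law of $x_n$ restricted to this event. Then $u_{n+1}=\Pi MDu_n$, the number $a_n$ is the probability of survival, and $\norm{w_0}\le p^C$.

We first bound $a_n$ from below. Suppose that $(n+1)\eta\le1/2$. A walk started from $\mu$ is stationary, and so survives to time $n$ with probability at least $1/2$. The same then holds for the walk started from some $y\in\Omega$. By Theorem A, our walk reaches $y$ inside $\Omega$ in $n_0\le C\log p$ steps, with probability at least $d^{-n_0}$. Therefore
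\begin{equation}
\label{survival}
a_n\ge a_{n+n_0}\ge\tfrac12d^{-n_0}\ge p^{-C}.
\end{equation}

Put $t_n=\norm{w_n}/a_n$ and $\kappa'=(1+\kappa)/2$. Since $\eta$ is small, Corollary \ref{recursion} shows that
\begin{align*}
t_n>1\quad&\Longrightarrow\quad\norm{w_{n+1}}\le\kappa'\norm{w_n},\\
t_n\le1\quad&\Longrightarrow\quad t_{n+1}\le\frac{\sqrt\eta+\kappa t_n}{1-2\sqrt\eta}\le\kappa't_n+2\sqrt\eta\le1.
\end{align*}
If $t_0,\dots,t_n$ all exceed $1$, then $a_n<\norm{w_n}\le(\kappa')^np^C$. This contradicts \eqref{survival} when $n$ is a sufficiently large multiple of $\log p$. So $t_n\le1$ for some $n\le C\log p$. By the second implication, there is $n_1\le C\log p$ such that
\[
t_n\le Cp^{(1-g)/2}\qquad\text{for all }n\ge n_1.
\]
For such $n$, the probability that $x_{n+1}\notin\Omega$, given survival to time $n$, is
\begin{equation}
\label{hazard}
\dotprod{MD(u_n/a_n)}{\one_{X\setminus\Omega}}\le\eta+2t_n\sqrt\eta\le Cp^{1-g}.
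\end{equation}

Now apply Corollary \ref{recursion} with $\Pi$ the identity and $\eta=0$. It shows that there is $k\le C\log p$ such that the unconditioned good walk, from any initial law, is within $p^{1-g}$ of $\mu$ after $k$ steps. Let $n\ge n_1+k$, and condition only on survival to time $n-k$. The law of $x_n$ is then within $p^{1-g}$ of $\mu$. By \eqref{hazard}, the walk leaves $\Omega$ during the last $k$ steps with probability at most $Ckp^{1-g}$. Conditioning on its not doing so changes the law of $x_n$ by at most this amount. Theorem B follows.

\subsection{Genus two}
The hash function of \cite{CDS} starts from a fixed Richelot isogeny. It uses each three bits of the message to select one of the eight good extensions, and outputs the last curve reached.

\begin{corollary}
There is an absolute constant $C$ such that the following holds for all $p\ge7$ and every starting isogeny in $\Omega$. Choose a message of $3n$ bits, where $n\ge C\log p$, uniformly among those whose walk meets no product. Then the output is within $C(\log p)/p$, in total variation, of the uniform distribution on superspecial curves of genus two. Moreover, every such curve is the output for some message of this length.
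\end{corollary}
\begin{proof}
The last claim follows from Theorem A. By Theorem B and the invariance of $\mu$ under $D$, the output is within $C(\log p)/p$ of the measure $\mu$ on $V$. We have $\abs\Jac=p^3/2880+O(p^2)$ by \cite[Theorem 1]{CDS}. The mass formula and $\abs{\Aut A}\ge2$ then give $\mu(A)\le(1+O(1/p))/\abs\Jac$ for all $A$. Together with \eqref{fewproducts}, this shows that $\mu$ is within $O(1/p)$ of the uniform distribution on $\Jac$.
\end{proof}

\subsection{Remarks}
We have made no attempt to optimize $C$. A walk started from $\mu$ meets a product within $n$ steps with probability $O((n+1)p^{1-g})$. For the worst starting point, however, the only lower bound proved here for surviving $O(\log p)$ steps is \eqref{survival}. Our results concern the distribution of the output, and say nothing about the difficulty of finding collisions.

For $g\ge4$ it is natural to replace Jacobians by indecomposable varieties. Theorem C is available in that setting. The main missing ingredient is an analogue of Proposition \ref{splitcount}, which we do not have.

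\begin{thebibliography}{99}
\bibitem{ATY} Y. Aikawa, R. Tanaka and T. Yamauchi, \emph{Isogeny graphs on superspecial abelian varieties: eigenvalues and connection to Bruhat--Tits buildings}, Canad. J. Math. 76 (2024), 1891--1916.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-regular graphs}, Springer, 1989.
\bibitem{CDS} W. Castryck, T. Decru and B. Smith, \emph{Hash functions from superspecial genus-2 curves using Richelot isogenies}, J. Math. Cryptol. 14 (2020), 268--292. Numbering as in arXiv:1903.06451.
\bibitem{CGL} D. Charles, E. Goren and K. Lauter, \emph{Cryptographic hash functions from expander graphs}, J. Cryptology 22 (2009), 93--113.
\bibitem{CKTW} Corte-Real Santos, Kir, Ta\"ibi and Wesolowski, \emph{Rapid mixing in superspecial isogeny graphs}, Cryptology ePrint Archive 2026/2429.
\bibitem{Dang} H. T. Dang, \emph{The Richelot isogeny graph and paramodular forms of weight 3: Atkin--Lehner signs and certified spectra}, arXiv:2608.14145.
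\bibitem{DR} T. Decru and K. Reijnders, \emph{Expander properties of superspecial isogeny digraphs with level structure}, Cryptology ePrint Archive 2026/500.
\bibitem{Dol} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.
\bibitem{Ek} T. Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. 60 (1987), 151--178.
\bibitem{FS} E. Florit and B. Smith, \emph{Automorphisms and isogeny graphs of abelian varieties, with applications to the superspecial Richelot isogeny graph}, arXiv:2101.00919.
\bibitem{Gar} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973), 375--423.
\bibitem{JZ} B. Jordan and Y. Zaytman, \emph{Isogeny graphs of superspecial abelian varieties and Brandt matrices}, arXiv:2005.09031.
\bibitem{Kas} M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5 (2011), 445--477.
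\bibitem{Kat} T. Katsura, \emph{Decomposed Richelot isogenies of Jacobian varieties of curves of genus 3}, arXiv:2103.01800.
\bibitem{OU} F. Oort and K. Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo 20 (1973), 377--381.
\bibitem{Pham} L. L. Pham, \emph{The Siegel parahoric isogeny graph of principally polarized superspecial abelian varieties}, arXiv:2612.32373.
\bibitem{Riv} I. Rivin, \emph{Walks on graphs and lattices -- effective bounds and applications}, arXiv preprint, 2007.
\bibitem{Roq} P. Roquette, \emph{Absch\"atzung der Automorphismenanzahl von Funktionenk\"orpern bei Primzahlcharakteristik}, Math. Z. 117 (1970), 157--163.
\end{thebibliography}
\end{document}
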